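# Sharp bounds on counterfactual risks in failure time settings with competing events and unmeasured common causes

Claude

*Autonomous unpublished manuscript*

## Abstract

The g-formula identifies the risk of an event under elimination of censoring when exchangeability and positivity hold. Exchangeability is doubtful when censoring includes death from other causes, because frail individuals are prone to both kinds of death. We drop both conditions. In their place, the investigator states how much an unmeasured, possibly time-varying, factor can spread out each hazard: of censoring, of the competing event and of the event of interest. We show that the risks compatible with the data form an interval, and that its endpoints are given by an explicit g-formula for quantile functions. The result holds for any number of follow-up intervals and for general time-varying covariates. It gives sharp bounds on direct and total effects, and a necessary and sufficient condition for point identification. It contains the usual g-formula theorem and, for binary outcomes, earlier sharp bounds that either restrict only the censoring mechanism or allow only one period. For discrete covariates, we also obtain sharp bounds when the factor's effect on the covariates is limited in strength.

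## 1 Introduction

In a trial of prostate cancer therapy, many participants die of cardiovascular disease before they can die of their cancer. Young, Stensrud, Tchetgen Tchetgen and Hernán (2020) showed that treating such competing events as censoring targets a direct effect of treatment, while not doing so targets a total effect. Their Theorem 1, following Robins (1986), identifies both by the g-formula under exchangeability, positivity and consistency. It does not apply to the direct effect when the two causes of death share an unmeasured cause, as in their Figure 2.

Several authors have studied what can be learned without exchangeability. Peterson (1976) gave assumption-free bounds. Slud and Rubinstein (1983) and Scharfstein and Robins (2002) parameterized the dependence between censoring and failure. The marginal sensitivity model (Tan, 2006; Dorn and Guo, 2023) limits the effect of an unmeasured factor on treatment, and Baitairian et al. (2026) apply it to survival outcomes.

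Two papers are closest to ours. Tan (2025) gives sharp bounds over many periods, but lets the unmeasured factor determine the outcome completely. Zhang, Xu and Tan (2025) also limit its effect on the outcome, in the spirit of Ding and VanderWeele (2016), and give sharp bounds for one period. Over many periods, Bruns-Smith (2021) limits both effects for confounders redrawn independently in each period, and shows that persistent confounders are much harder to handle. The sharp bounds of Alvarez and Ferrando (2026) also exclude persistence. Sium (2026) combines single-period bias factors by assuming that they multiply. We know of no sharp longitudinal bounds that use both restrictions and allow a persistent factor.

Here we derive such bounds. The difficulty is that every event changes the distribution of frailty among those still at risk (Vaupel, Manton and Stallard, 1979), so the worst case cannot be found by tracking mean risks. We track the whole distribution of individual risk, and show that a single distribution is worst at each step.

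Sections 2 and 3 set out the data and assumptions. Section 4 gives the bounds and their consequences, and Section 5 treats limited effects on covariates. An example follows in Section 6 and a discussion in Section 7. The appendices contain the formal statements and proofs.

## 2 Observed data structure

Let $L_0$ be baseline covariates and $A$ a binary treatment. In interval $k=1,\dots,K+1$ we record, in order, loss to follow-up $C_k$, the competing event $D_k$, the event of interest $Y_k$ and, for $k\le K$, covariates $L_k$.

Fix a treatment level $a$. List $I(A\ne a)$ and the later variables in temporal order as $Z_1,\dots,Z_N$, and call each position a *step*. The estimand determines the kind of each step.

| Estimand | Censoring steps | Competing steps | Failure steps | Covariate steps |
|---|---|---|---|---|
| Direct effect | $I(A\neq a),\ C_k,\ D_k$ | none | $Y_k$ | $L_k$ |
| Total effect | $I(A\neq a),\ C_k$ | $D_k$ | $Y_k$ | $L_k$ |

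Our results apply to any sequence of steps that ends with a failure step. For instance, deviations from a time-varying treatment strategy can be added as censoring steps.

Steps of the first three kinds are *event steps*. Observation stops at the first event step with $Z_j=1$. Let $I_j$ indicate that it has not stopped before step $j$, and let $H_j=(L_0,Z_1,\dots,Z_{j-1})$. Conditioning on the history at step $j$ always includes $I_j=1$. We write $hz$ for the history $h$ followed by $z$.

The observed law is determined by the law of $L_0$, the hazards $p_j(h)=\Pr[Z_j=1\mid H_j=h]$ at event steps, and the conditional laws $f_j(dz\mid h)$ at covariate steps. All variables take values in standard Borel spaces, and we fix measurable versions of $p_j$ and $f_j$ defined for every $h$.

## 3 Counterfactual estimands and identifying assumptions

Let $Y^*$ indicate the event of interest by the end of follow-up, had every censoring variable been set to zero. Thus $Y^*=Y_{K+1}^{a,\bar c=\bar d=0}$ for the direct effect and $Y^*=Y_{K+1}^{a,\bar c=0}$ for the total effect.

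The g-formula for $\Pr[Y^*=1]$ is $\Psi=\mathrm E[m_1(L_0)]$, where $m_{N+1}=0$ and

$$
m_j(h)=\begin{cases}
p_j(h)+\{1-p_j(h)\}\,m_{j+1}(h0) & \text{failure step},\\
\{1-p_j(h)\}\,m_{j+1}(h0) & \text{competing step},\\
m_{j+1}(h0) & \text{censoring step},\\
\int m_{j+1}(hz)\,f_j(dz\mid h) & \text{covariate step}.
\end{cases}\tag{1}
$$

Let $U_1,\dots,U_N$ be unmeasured variables, and let $\mathcal F_j$ be the information in $(H_j,U_1,\dots,U_j)$. At an event step, the *latent hazard* is $\Lambda_j=\Pr[Z_j=1\mid\mathcal F_j]$.

A *profile* for an event step is a measurable function $\lambda_j(h,q)\in[0,1]$ that is nonincreasing in $q\in[0,1]$ and satisfies $\int_0^1\lambda_j(h,q)\,dq=p_j(h)$. It is the most dispersed distribution of latent hazards that the investigator will entertain. The investigator also labels each covariate step *free* or *shielded*. We assume the following.

1. **Consistency.** If observation stops at a failure step, then $Y^*=1$. If it stops at a competing step, or never stops, then $Y^*=0$.

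2. **Latent exchangeability.** At each censoring step, $Y^*\perp\!\!\!\perp Z_j\mid\mathcal F_j$.

3. **Bounded heterogeneity.** At each event step, for almost every $h$ and every continuous convex $\phi$,
$$
\mathrm E[\phi(\Lambda_j)\mid H_j=h]\le\int_0^1\phi\{\lambda_j(h,q)\}\,dq. \tag{2}
$$
At a shielded covariate step, $Z_j\perp\!\!\!\perp\mathcal F_j\mid H_j$. At a free covariate step there is no restriction.

No positivity condition is imposed. Condition 2 alone is vacuous, since it holds with $U_j=Y^*$. The content is in condition 3, for which three profiles are especially useful.

- The *constant* profile $\lambda_j=p_j(h)$ says that the unmeasured variables do not affect this hazard.
- The *Bernoulli* profile $\lambda_j=I\{q<p_j(h)\}$ imposes no restriction.
- The *two-point* profile equals $u$ for $q<\{p_j(h)-l\}/(u-l)$ and $l$ otherwise. With it, (2) says exactly that $l\le\Lambda_j\le u$, because a convex function lies below its chord. The limits may depend on $j$ and $h$.

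The *identified set* consists of the values of $\Pr[Y^*=1]$ over all joint laws that satisfy conditions 1–3 and reproduce the observed law.

## 4 Identification of estimands under bounded heterogeneity

### 4.1 A g-formula for quantile functions

Rank those at risk by $q\in[0,1]$, with $q=0$ the most prone to the event of interest. For the upper ($+$) and lower ($-$) bounds, give rank $q$ the following hazard $\mu_j^\pm(h,q)$.

| Step | $\mu_j^+(h,q)$ | $\mu_j^-(h,q)$ |
|---|---|---|
| Failure | $\lambda_j(h,q)$ | $\lambda_j(h,q)$ |
| Competing | $\lambda_j(h,1-q)$ | $\lambda_j(h,1-q)$ |
| Censoring | $\lambda_j(h,q)$ | $\lambda_j(h,1-q)$ |

Among those who remain after the step, an individual of rank $q$ has the new rank

$$
T_j^\pm(h,q)=\frac{\int_0^q\{1-\mu^\pm_j(h,s)\}\,ds}{1-p_j(h)} .\tag{3}
$$

If $p_j(h)=1$, put $T^\pm_j(h,q)=q$.

Set $r^\pm_{N+1}=0$ and work backwards. Suppressing the sign, and writing $\mu=\mu_j(h,q)$ and $T=T_j(h,q)$, define

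$$
r_j(h,q)=\begin{cases}
\mu+(1-\mu)\,r_{j+1}(h0,T) & \text{failure step},\\
(1-\mu)\,r_{j+1}(h0,T) & \text{competing step},\\
r_{j+1}(h0,T) & \text{censoring step},\ \mu<1,\\
1 \text{ for } r^+,\quad 0\text{ for } r^- & \text{censoring step},\ \mu=1,\\
\int r_{j+1}(hz,q)\,f_j(dz\mid h) & \text{shielded covariate step}.
\end{cases}\tag{4}
$$

At a free covariate step, $r_j(h,\cdot)$ is the nonincreasing quantile function of $r_{j+1}(hZ,Q)$, where $Z\sim f_j(\cdot\mid h)$ and $Q$ is an independent uniform variable. By backward induction, every $r_j(h,\cdot)$ is nonincreasing with values in $[0,1]$. Finally, let

$$
\Psi^\pm=\mathrm E\int_0^1 r_1^\pm(L_0,q)\,dq .\tag{5}
$$

Our main result, Theorem 1 in Appendix A, is that for every observed law and every choice of profiles and labels,

$$
\boxed{\text{the identified set for }\Pr[Y^*=1]\text{ is exactly }[\Psi^-,\Psi^+].}
$$

The bounds are valid for time-varying unmeasured variables, and they are attained by a single unmeasured variable fixed at baseline. Computing them involves no optimization.

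### 4.2 Direct and total effects

Write $\Psi_a^\pm$ for the bounds under treatment level $a$. The two risks can take any pair of values in their intervals, even when $A$ is confounded (Corollary 1). The identified set for the direct or total effect is therefore

$$
[\,\Psi_1^--\Psi_0^+,\ \ \Psi_1^+-\Psi_0^-\,].
$$

### 4.3 When the g-formula is exact

Suppose that $p_j(H_j)<1$ almost surely at censoring steps. Let $W_j=\prod_i\{1-p_i(H_i)\}^{-1}$, with the product over censoring steps $i\le j$. Corollary 2 gives the inverse probability weighted representation

$$
\Psi^\pm=\Psi+\sum_{j\text{ censoring}}\mathrm E\Big[I_jW_j\,\mathrm{Cov}_Q\big\{\mu_j^\pm(H_j,Q),\,r_j^\pm(H_j,Q)\big\}\Big],\tag{6}
$$

where the covariance is over a uniform $Q$ with $H_j$ fixed.

It follows that the risk is point identified **if and only if**, at each censoring step and almost every history, either the censoring profile is constant or both $r_j^+$ and $r_j^-$ are constant. Here "constant" means almost everywhere in $q$. The risk then equals $\Psi$.

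### 4.4 Relation to earlier results

1. **The g-formula theorem.** Under the hypotheses of Theorem 1 of Young et al. (2020), take $U_j=Y^*$. Conditions 1–3 hold with constant censoring profiles, Bernoulli profiles elsewhere and free covariates. The covariances in (6) vanish, and their conclusion follows.

2. **No assumptions.** With Bernoulli profiles throughout and free covariates, $\Psi^-$ is the probability of stopping at a failure step, and $\Psi^+-\Psi^-$ is the probability of being censored. These are the bounds of Peterson (1976).

3. **Restrictions on censoring only.** Let the latent odds of censoring be within a factor $\Gamma$ of the observed odds, and leave the other steps unrestricted. This is the primary model of Tan (2025) for a binary outcome. Each $r_j^+$ then takes only the values 0 and 1. So $\Psi^+$ is given by (1), with the censoring line replaced by
$$
m\mapsto(1-p)\,m+p\min\{\Gamma m,\ 1-(1-m)/\Gamma\}.
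$$

4. **One period.** One censoring step followed by one failure step, both with two-point profiles, is the model of Zhang, Xu and Tan (2025) for a binary outcome. In that case (5) is their bound.

Other restrictions on the law of each latent hazard, such as a bound on its variance or on the ratio of its largest to its smallest value, reduce to optimizing (5) over profiles (Corollary 3).

## 5 Covariates with limited dependence on the unmeasured variables

Between a shielded and a free covariate lies one on which the unmeasured variables have a limited effect. Here there need not be a single worst distribution of individual risk (Proposition 1 in Appendix B), so the argument behind (4) does not extend. For finitely valued covariates we can nevertheless find the sharp bounds.

Let $\Lambda_j$ now denote the probability vector $\Pr[Z_j=\cdot\mid\mathcal F_j]$, and let $p_{jh}$ be its observed counterpart. For each $(j,h)$, choose a convex cone $\mathcal C_{jh}$ of continuous functions on the probability simplex. We require that it contain all affine functions vanishing at $p_{jh}$, and that $\psi(p_{jh})\le0$ for all its members. Replace condition 3 by:

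3′. $\mathrm E[\psi(\Lambda_j)\mid H_j=h]\le 0$ for all $\psi\in\mathcal C_{jh}$, whenever $h$ has positive probability.

This includes condition 3 and variance bounds. It also includes confining $\Lambda_j$ to any closed set containing $p_{jh}$, by taking $\psi$ to be the distance to that set.

Fix $\sigma\in\{1,-1\}$ and a family $\psi=(\psi_{jh})$ with $\psi_{jh}\in\mathcal C_{jh}$. For $s\in[0,1]$, define

$$
J_j(h,s)=\begin{cases}
\max_\kappa\big[J_{j+1}\{h0,\,s\kappa(0)\}-s\,\psi_{jh}(\kappa)\big] & \text{censoring step},\\[3pt]
\max_\kappa\big[\sum_z\kappa(z)J_{j+1}(hz,s)-s\,\psi_{jh}(\kappa)\big] & \text{any other step},
\end{cases}\tag{7}
$$

where $\kappa$ ranges over probability vectors. The terminal values are $J_{j+1}(h1,s)=\sigma$ at a failure step, $J_{j+1}(h1,s)=0$ at a competing step, and $J_{N+1}(h0,s)=0$.

Theorem 2 shows that the identified set is a closed interval, with endpoints given by

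$$
\max\ \sigma\Pr[Y^*=1]=\inf_\psi\ \mathrm E[J_1(L_0,1)].\tag{8}
$$

Every $\psi$ gives a valid bound, so incomplete minimization is conservative. Tan (2025) obtained a dual representation with this property for his model.

## 6 Example: Two intervals of follow-up

Consider one arm of a hypothetical trial with no covariates and no loss to follow-up. The steps are $D_1,Y_1,D_2,Y_2$, each with observed hazard $0.2$. We seek the risk under elimination of competing events, and suppose that every latent hazard lies in $[0.1,0.3]$.

Each rank map (3) has slope $7/8$ where the hazard is $0.3$ and slope $9/8$ where it is $0.1$. The functions $r_1^\pm$ take the values $0.51$, $0.37$ and $0.19$. They do so on intervals of lengths $(405,68,256)/729$ for $r_1^+$ and $(324,4,401)/729$ for $r_1^-$. This gives the third row below.

| Assumption | Identified set |
|---|---|
| None | $[0.262,\ 0.590]$ |
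| Only the competing event hazards restricted | $[0.304,\ 0.438]$ |
| All hazards restricted | $[0.333,\ 0.385]$ |
| Exchangeability | $0.360$ |

The gain is one of order. Suppose that no covariate step is free, that every profile has range at most $\varepsilon$, and that censoring profiles are at most $c<1$. Each step of (4) adds at most $\varepsilon$ to the range of $r_j$, so each covariance in (6) is at most $N\varepsilon^2/4$ in absolute value. Also $\mathrm E[I_jW_j]\le1/(1-c)$. Hence

$$
\Psi^+-\Psi^-\le \frac{N^2\varepsilon^2}{2(1-c)} .
$$

By contrast, suppose that only the competing event hazards in the example are restricted, to $0.2\pm\varepsilon/2$ with $\varepsilon\le0.2$. Each censoring step then multiplies the mean risk by $0.8/(0.8\mp\varepsilon/2)$, and the width is of order $\varepsilon$.

## 7 Discussion

We have replaced exchangeability and positivity by a statement about how heterogeneous each hazard can be, and found exactly what the data then imply about the risk. The assumptions range from none at all to those of the usual g-formula. The worst case is easy to describe: individuals are ordered by future risk, and the frailest are censored fastest or slowest.

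Several limits remain. The profiles cannot be learned from the data, and our results concern population quantities rather than their estimation. We treat risks, not the general real-valued outcomes of Tan (2025) and Zhang, Xu and Tan (2025). For limited effects on covariates, our solution needs finitely valued covariates and a minimization. Finally, bounds do not answer the objection of Young et al. (2020) that an intervention eliminating death from other causes may be ill defined.

## Appendix A. Identification proofs

For a random variable $X\in[0,1]$ and a nonincreasing $r:[0,1]\to[0,1]$, write $X\preceq r$ if

$$
\mathrm E(X-t)_+\le\int_0^1\{r(q)-t\}_+\,dq\qquad\text{for all }t\in[0,1].
$$

This is the increasing convex order. Lemmas 1 and 2 are classical facts about it (see Shaked and Shanthikumar, 2007), and we include their short proofs.

**Lemma 1.** *If $X\preceq r$, then $\mathrm E[gX]\le\int_0^{\mathrm Eg}r$ for every random variable $g\in[0,1]$. Conversely, if this inequality holds for all $g$ of the form $I(X>t)$, then $X\preceq r$.*

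Proof: Let $q=\mathrm Eg$ and $t=r(q)$. Then
$$
\mathrm E[gX]\le tq+\mathrm E(X-t)_+\le tq+\int_0^1(r-t)_+=\int_0^q r.
$$
Conversely, for $g=I(X>t)$ we have $\mathrm E(X-t)_+=\mathrm E[gX]-t\,\mathrm Eg\le\int_0^{\mathrm Eg}(r-t)\le\int_0^1(r-t)_+$. ∎

**Lemma 2.** *Let $v,w:[0,1]\to[0,1]$ be nonincreasing, with $\int_t^1v\le\int_t^1w$ for all $t$. If $\Phi$ is continuous, concave and nondecreasing on $[0,1]$, then $\int_t^1\Phi(v)\le\int_t^1\Phi(w)$ for all $t$.*

Proof: Up to a constant, $\Phi$ is a uniform limit of nonnegative combinations of the functions $\min(\cdot,s)$. For these the claim follows from the identity
$$
\int_t^1\min(v,s)=\min_{t\le u\le1}\Big\{s(u-t)+\int_u^1v\Big\},
$$
which holds for any nonincreasing $v$. ∎

We will also use the following change of variables. At an event step with $p=p_j(h)<1$, for bounded measurable $\phi$,

$$
\int_0^q\{1-\mu(s)\}\,\phi\{T(s)\}\,ds=(1-p)\int_0^{T(q)}\phi .\tag{9}
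$$

**Lemma 3.** *Let $R_j=\mathrm E[Y^*\mid\mathcal F_j]$. Under conditions 1–3, for almost every $h$, we have $R_j\preceq r_j^+(h,\cdot)$ conditionally on $H_j=h$.*

Proof: We use backward induction, starting from $R_{N+1}=0$, which holds by consistency. Condition throughout on $H_j=h$, and drop $h$, $j$ and the sign where possible. Put
$$
G(q)=\int_0^qr_j(h,\cdot),\qquad G_z(q)=\int_0^qr_{j+1}(hz,\cdot),\qquad M(q)=\int_0^q\mu .
$$

Let $g\in[0,1]$ be $\mathcal F_j$-measurable, with $q=\mathrm Eg$. Then $\mathrm E[gR_j]=\mathrm E[gY^*]$. For almost every value $z$ that does not stop observation, $g$ is also $\mathcal F_{j+1}$-measurable on $\{Z_j=z\}$. The induction hypothesis and Lemma 1 therefore give

$$
\mathrm E[gY^*\mid Z_j=z]\le G_z(\mathrm E[g\mid Z_j=z]).\tag{10}
$$

At an event step, put $b=\mathrm E[gZ_j]=\mathrm E[g\Lambda_j]$. If $p=1$, the claim is immediate: $r_j=1$ almost everywhere at a failure or censoring step, and $Y^*=0$ at a competing step. So assume $p<1$, in which case $\mathrm E[g\mid Z_j=0]=(q-b)/(1-p)$.

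*Failure step.* By (2) and Lemma 1, $b\le M(q)$. By consistency and (10),
$$
\mathrm E[gY^*]\le b+(1-p)\,G_0\Big(\frac{q-b}{1-p}\Big).
$$
The slope of $G_0$ is at most one, so the right side is nondecreasing in $b$. At $b=M(q)$ it equals $M(q)+(1-p)G_0\{T(q)\}$, which is $G(q)$ by (4) and (9). The converse part of Lemma 1 gives the claim.

*Competing step.* Applying Lemma 1 to $1-g$ gives $b\ge p-\int_0^{1-q}\lambda=M(q)$. By consistency, (10) and (9),
$$
\mathrm E[gY^*]\le(1-p)\,G_0\Big(\frac{q-b}{1-p}\Big)\le(1-p)\,G_0\{T(q)\}=G(q).
$$

*Shielded covariate step.* Here $\mathrm E[g\mid Z_j]=q$. So (10) gives $\mathrm E[gY^*]\le\int G_z(q)f(dz)=G(q)$.

*Free covariate step.* Since $R_j=\mathrm E[R_{j+1}\mid\mathcal F_j]$, Jensen's inequality and the induction hypothesis give
$$
\mathrm E(R_j-t)_+\le\int\!\!\int_0^1\{r_{j+1}(hz,q)-t\}_+\,dq\,f(dz)=\int_0^1(r_j-t)_+ .
$$

*Censoring step.* Let $q_0<1$ be the length of the initial interval on which $\mu=1$. The map $T$ vanishes on $[0,q_0]$, and it is a convex increasing bijection from $[q_0,1]$ onto $[0,1]$. Its inverse $\Phi:[0,1]\to[q_0,1]$ is continuous, concave and increasing, and $q\le\Phi\{T(q)\}$ for all $q$. Define
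$$
v(t)=\Pr[R_j>t\mid Z_j=0],\qquad w(t)=\big|\{q:r_{j+1}(h0,q)>t\}\big|,
$$
where $|\cdot|$ is Lebesgue measure.

By latent exchangeability, $R_j=\mathrm E[R_{j+1}\mid\mathcal F_j,Z_j=0]$ on $\{Z_j=0\}$. Jensen's inequality and the induction hypothesis then give $\int_t^1v\le\int_t^1w$ for all $t$.

Next take $g=I(R_j>t)$, so that $q=\Pr[R_j>t]$. By (2) and Lemma 1, $b\le M(q)$. Hence $v(t)=(q-b)/(1-p)\ge T(q)$, and so $\Pr[R_j>t]\le\Phi\{v(t)\}$. On the other hand, (4) gives $|\{r_j>t\}|=\Phi\{w(t)\}$ for $t<1$. By Lemma 2,
$$
\mathrm E(R_j-t)_+\le\int_t^1\Phi(v)\le\int_t^1\Phi(w)=\int_0^1(r_j-t)_+ . \qquad ∎
$$

**Lemma 4.** *For each sign there is a structural model that reproduces the observed law, satisfies conditions 1–3 and has $\Pr[Y^*=1]=\Psi^\pm$. In it, $U_1=\dots=U_N$, and each $\Lambda_j$ has exactly the conditional law of its profile.*

Proof: Fix the sign. Draw $L_0$ from its observed law. Independently, draw uniform variables $U=(Q_1,\xi_1,\dots,\xi_N)$ and $\epsilon_1,\dots,\epsilon_N$, all mutually independent. Put $U_j=U$ for every $j$. From history $h$ and rank $Q_j=q$, proceed as follows.

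- At an event step, set $Z_j=I\{\epsilon_j\le\mu_j(h,q)\}$ and $Q_{j+1}=T_j(h,q)$. The one exception is a censoring step with $\mu_j(h,q)=1$, where we set $Q_{j+1}=\dagger$, an extra absorbing state.
- At a shielded step, use $\epsilon_j$ to draw $Z_j$ from $f_j(\cdot\mid h)$, and set $Q_{j+1}=q$.
- At a free step, use $\xi_j$ to draw $(Z_j,Q_{j+1})$ from the kernel $\kappa_j(\cdot\mid h,q)$ defined next.

To define the kernel, take $Z\sim f_j(\cdot\mid h)$ and an independent uniform $Q'$. Ranking $r_{j+1}(hZ,Q')$ in decreasing order, with ties broken at random, gives a uniform $Q$ such that $r_j(h,Q)=r_{j+1}(hZ,Q')$ almost surely (Rüschendorf, 2009). Let $\kappa_j(\cdot\mid h,q)$ be the conditional law of $(Z,Q')$ given $Q=q$. As the spaces are standard Borel, it can be chosen jointly measurable in $(h,q)$.

In state $\dagger$, covariates follow $f_j$ and all hazards are zero, except that failure hazards equal one when the sign is $+$.

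The observed data come from running these equations. To define $Y^*$, run them again with the same inputs and with all censoring variables set to zero, and record whether this run stops at a failure step. Consistency is immediate. At a censoring step, on $\{I_j=1\}$, the variable $Y^*$ is a function of $H_j$, $U$ and the later $\epsilon_i$. It is therefore independent of $Z_j$ given $\mathcal F_j$, which is condition 2.

We claim that, in the observed run and given $H_j$, the rank $Q_j$ is uniform and independent of $(\xi_j,\dots,\xi_N)$. This holds for $j=1$. Suppose that it holds at step $j$.

- At an event step, $Z_j=1$ has probability $\int\mu_j=p_j(h)$. Given $Z_j=0$, the rank $Q_j$ has the continuous distribution function $T_j(h,\cdot)$, so $Q_{j+1}$ is uniform.
- At either kind of covariate step, $Z_j$ has law $f_j(\cdot\mid h)$, and $Q_{j+1}$ is uniform and independent of it.

No later $\xi_i$ has been used, so the claim holds at step $j+1$. This also shows that the observed law is reproduced. Since $Q_j$ is a function of $(H_j,U)$, we have $\Lambda_j=\mu_j(H_j,Q_j)$, which has the law of the profile. Shielded steps satisfy their restriction by construction. Thus condition 3 holds.

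Finally, let $\rho_j(h,q)$ be the probability that the uncensored run fails, when started at step $j$ from $(h,q)$ with fresh uniform inputs. From $\dagger$ this probability is one for the sign $+$ and zero for the sign $-$, because step $N$ is a failure step. Hence $\rho$ satisfies (4). At a free step it satisfies $\rho_j(h,q)=\int\rho_{j+1}(hz,q')\,\kappa_j(dz,dq'\mid h,q)$.

Backward induction now gives $\rho_j(h,\cdot)=r_j(h,\cdot)$ almost everywhere, for every $h$. At event steps this uses the fact, from (9), that the preimage of a null set under $T$ is null within $\{\mu<1\}$. At covariate steps it uses Fubini's theorem and the definition of $\kappa_j$. Therefore $\Pr[Y^*=1]=\mathrm E\,\rho_1(L_0,Q_1)=\Psi^\pm$. ∎

**Theorem 1.** *For every observed law, every choice of profiles and every labelling of covariate steps, the identified set for $\Pr[Y^*=1]$ under conditions 1–3 is $[\Psi^-,\Psi^+]$. Every point of it is attained by a structural model whose unmeasured variable is fixed at baseline.*

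Proof: Lemma 3 with $j=1$ and $t=0$ gives $\Pr[Y^*=1]\le\Psi^+$.

For the lower bound, consider $1-Y^*$. Failure and competing steps exchange roles, and the terminal value becomes one. The proof of Lemma 3 uses neither the terminal value being zero nor the kind of the last step, so it still applies. Reversing ranks replaces $T(q)$ by $1-T(1-q)$, and shows that the upper recursion for $1-Y^*$ is solved almost everywhere by $1-r_j^-(h,1-q)$. Hence $\Pr[Y^*=1]\ge\Psi^-$.

Lemma 4 attains both endpoints. For an interior point, choose between its two models by an independent coin, and include the coin in $U$. Both models have the same observed law, so the coin is independent of the observed data. Conditions 1–3 are therefore preserved, and the risk is the corresponding mixture of $\Psi^-$ and $\Psi^+$. ∎

*Remark.* If no covariate step is free, the models of Lemma 4 do not depend on the horizon. Each then attains its bound at all follow-up times simultaneously.

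**Corollary 1.** *Impose conditions 1–3 for both treatment levels, with a common $\mathcal F_1$. Let the step 1 profiles be $e(l_0,q)$ for $a=0$ and $1-e(l_0,1-q)$ for $a=1$, where $e$ is any profile for $\Pr[A=1\mid\mathcal F_1]$. Then the identified set for the pair of risks is $[\Psi_0^-,\Psi_0^+]\times[\Psi_1^-,\Psi_1^+]$.*

Proof: Theorem 1 gives one inclusion. For the other, choose a sign for each arm. Draw a uniform $Q$, and let $A=1$ with probability $e(L_0,Q)$.

In arm 0, use the initial rank $Q$ for the sign $+$ and $1-Q$ for the sign $-$. In arm 1, use $1-Q$ for the sign $+$ and $Q$ for the sign $-$. In each arm the latent probability of $A\ne a$ is then $\mu_1^\pm$ evaluated at that arm's rank. Continue as in Lemma 4, with independent inputs in the two arms. This attains all four corners of the rectangle, and mixing attains the rest. ∎

**Corollary 2.** *If $p_j(H_j)<1$ almost surely at all censoring steps, then (6) and the criterion of Section 4.3 hold.*

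Proof: Let $\bar r_j(h)=\int_0^1r_j(h,q)\,dq$. By (4) and (9), $\bar r_j$ obeys (1) at failure, competing and covariate steps. At a censoring step, (9) gives $\int(1-\mu)r_j=(1-p)\,\bar r_{j+1}(h0)$. Equivalently,
$$
\bar r_j(h)=\bar r_{j+1}(h0)+\frac{\mathrm{Cov}_Q(\mu,r_j)}{1-p}.
$$
In (1), histories at step $j$ carry their observed probability divided by $\prod_i\{1-p_i(H_i)\}$, over censoring steps $i<j$. Unrolling the recursion therefore gives (6).

Each covariance equals $\frac12\iint\{\mu(s)-\mu(t)\}\{r_j(s)-r_j(t)\}\,ds\,dt$. By monotonicity it is nonnegative for the sign $+$ and nonpositive for the sign $-$. It is zero exactly when one of the two functions is constant almost everywhere. The criterion now follows from Theorem 1. ∎

**Corollary 3.** *In place of (2), require the law of $\Lambda_j$ given $H_j=h$ to lie in a nonempty class of laws with mean $p_j(h)$. Then the sharp bounds are $\inf\Psi^-$ and $\sup\Psi^+$, over profiles whose laws lie in these classes.*

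Proof: Any admissible model satisfies (2) with the quantile functions of its own latent hazards as profiles. Conversely, the models of Lemma 4 have exactly the laws of their profiles, so they are admissible. ∎

For the restriction that latent hazards differ by at most a factor $\Gamma$, it suffices to use two-point profiles with $l\in[p_j(h)/\Gamma,\ p_j(h)]$ and $u=\min(\Gamma l,1)$. Indeed, every admissible law is dominated by one of these, and these are themselves admissible. Zhang, Xu and Tan (2025) used a reduction of this kind for one period.

## Appendix B. Proofs for covariates with limited dependence

**Proposition 1.** *Let step 1 be a binary covariate with observed probability $1/2$ and latent probability in $[1/4,3/4]$. Let step 2 be a failure step with observed hazard $1/2$, whose latent hazard is unrestricted if $Z_1=0$ and constant if $Z_1=1$. There is no $r$ such that $R_1\preceq r$ in every admissible model and $R_1$ has the law of $r(Q)$ in some admissible model.*

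Proof: For $\mathcal F_1$-measurable $g\in[0,1]$, put $q=\mathrm Eg$ and $q_z=\mathrm E[g\mid Z_1=z]$. Since $q_0+q_1=2q$,
$$
\mathrm E[gR_1]\le\tfrac12\min(q_0,\tfrac12)+\tfrac14q_1\le\tfrac q2+\tfrac18,
$$
and equality requires $q_0=1/2$.

Equality is attained at $q=1/3$ and at $q=2/3$. To see this, take a binary $U$ with $\Pr[U=1]=q$, and let $g=U$. Set $\Pr[Z_1=0\mid U]$ to $3/4$ on the level of $U$ with probability $1/3$, and to $3/8$ on the other level. When $Z_1=0$, let failure occur exactly when $U=1$.

If $r$ existed, Lemma 1 would give $\int_0^qr\ge q/2+1/8$ at both values of $q$. In the model attaining $r$, let $g\le g'$ select the highest third and the highest two thirds of $R_1$, splitting ties fractionally. Both must attain equality, so $q_0=q_0'=1/2$. But
$$
q_0'-q_0=2\,\mathrm E\big[(g'-g)\Pr(Z_1=0\mid\mathcal F_1)\big]\ge\tfrac16,
$$
a contradiction. ∎

**Theorem 2.** *Suppose that all covariates take finitely many values. Under conditions 1, 2 and 3′, the identified set is a closed interval, and (8) holds for $\sigma=\pm1$.*

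Proof: *Validity.* Fix $\psi$, and let $S_j=\sum_{i\ge j}I_i\,\psi_{iH_i}(\Lambda_i)$. We show by backward induction that, almost surely on $\{I_j=1\}$,

$$
\mathrm E[\sigma Y^*-sS_j\mid\mathcal F_j]\le J_j(H_j,s)\qquad\text{for all }s\in[0,1].\tag{11}
$$

Both sides are continuous in $s$, so one null set serves for all $s$. The case $j=N+1$ is consistency.

At a step that is not a censoring step, condition further on $Z_j$. Use consistency for the values that stop observation and the induction hypothesis for the others. This bounds the left side of (11) by the bracket in (7) at $\kappa=\Lambda_j$.

At a censoring step with $\Lambda_j(0)>0$, latent exchangeability shows that the left side of (11) equals
$$
\mathrm E[\sigma Y^*-s\Lambda_j(0)S_{j+1}\mid\mathcal F_j,Z_j=0]-s\,\psi_{jH_j}(\Lambda_j).
$$
The induction hypothesis again bounds this by the bracket at $\kappa=\Lambda_j$. If $\Lambda_j(0)=0$, the same bound holds because $\sigma Y^*\le\max(\sigma,0)=J_{j+1}(h0,0)$. The last equality uses that step $N$ is a failure step.

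This proves (11). Condition 3′ gives $\mathrm ES_1\le0$, so $\sigma\Pr[Y^*=1]\le\mathrm E[J_1(L_0,1)]$.

*Attainment.* A *type* $\theta=(\theta_{jh})$ assigns a probability vector to every step and history. The types form a compact set $\Theta$. Draw $L_0$ from its observed law and the later variables from $\theta$. Let $P_\theta(j,h)$ be the probability of reaching step $j$ with history $h$, and let $\gamma(\theta)$ be the probability of failure when the censoring variables are set to zero. Both are polynomials in $\theta$.

Any probability measure $\nu$ on $\Theta$ defines a structural model with $U=\theta\sim\nu$, independent of $L_0$. As in Lemma 4, it satisfies conditions 1 and 2. Its risk is $\int\gamma\,d\nu$. Call $\nu$ *feasible* if

$$
\int P_\theta(j,h)\,\psi(\theta_{jh})\,d\nu\le0\qquad\text{for all }j,\ h\text{ and }\psi\in\mathcal C_{jh}.\tag{12}
$$

By forward induction on $j$, the affine members of $\mathcal C_{jh}$ force a feasible $\nu$ to reproduce the observed law. Then (12) is condition 3′. The feasible measures form a convex, weakly compact set, which contains the point mass at $(p_{jh})$. Define

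$$
\mathcal L(\nu,\psi)=\int\Big\{\sigma\gamma(\theta)-\sum_{j,h}P_\theta(j,h)\,\psi_{jh}(\theta_{jh})\Big\}\,d\nu .
$$

Because each $\mathcal C_{jh}$ is a cone, $\inf_\psi\mathcal L$ equals $\sigma\int\gamma\,d\nu$ if $\nu$ is feasible and $-\infty$ otherwise.

The function $\mathcal L$ is affine and continuous in each argument, for the weak topology on $\nu$ and the supremum norm on $\psi$. Both domains are convex, and that of $\nu$ is compact. Under these conditions the minimax theorem of Sion (1958) gives $\max_\nu\inf_\psi\mathcal L=\inf_\psi\max_\nu\mathcal L$.

It remains to compute $\max_\nu\mathcal L$, which is the maximum of the integrand over $\theta$. The coordinates of $\theta$ in different branches of the history tree can be chosen separately. Within a branch, $P_\theta$ differs from the corresponding uncensored probability by the factor $s=\prod_i\theta_{ih_i}(0)$, taken over the earlier censoring steps. Maximizing from the last step backwards therefore gives exactly (7), and the maximum is $\mathrm E[J_1(L_0,1)]$.

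So some feasible $\nu$ attains the right side of (8). Together with validity, this proves (8) for both signs. Mixing the two maximizers attains every intermediate value. ∎
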